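\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A commutator proof of ballistic transport]{A Commutator Proof of Ballistic Transport for Limit-periodic Schr\"odinger Operators in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
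We give a short proof of Young's theorem that a continuum Schr\"odinger operator whose potential is a sufficiently fast exponential limit of periodic functions has a nonzero asymptotic velocity. The proof uses no band functions and no estimates on Floquet eigenvalues. Both the existence of the velocity and its nonvanishing follow from one inequality for periodic operators, found by commuting the identity $\Delta(H)=2\cos(pD)$ with a time average of the position operator. The argument applies to every nonzero initial state in $H^1(\R)$ with finite second moment.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R\to\R$ be bounded and measurable, and let
\[
H:=-\frac{\dd^2}{\dd x^2}+V,\qquad \dom(H)=H^2(\R),
\]
be the associated self-adjoint operator on $L^2(\R)$. This paper concerns the speed at which a wave packet $e^{-itH}\psi$ spreads. Write $X$ for multiplication by $x$ on its maximal domain, and put $X_H(t):=e^{itH}Xe^{-itH}$. A state $\psi$ exhibits \emph{strong ballistic transport} if
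\begin{equation}\label{eq:sbt}
Q\psi:=\lim_{t\to\infty}\frac1tX_H(t)\psi\quad\text{exists in $L^2(\R)$ and is nonzero.}
\end{equation}
The second moment $\|Xe^{-itH}\psi\|^2$ is then asymptotic to $\|Q\psi\|^2t^2$. The survey \cite{DMY} compares this with other notions of ballistic motion.

In one dimension, absolutely continuous spectrum forces ballistic growth of the time-averaged moments \cite{Last}, and a recent preprint \cite{ChenLi} removes the time average for Jacobi operators. These lower bounds do not give the limit in \eqref{eq:sbt}. For periodic operators, the limit was found by Asch and Knauf \cite{AschKnauf} in the continuum and by Damanik, Lukic and Yessen \cite{DLY} for Jacobi matrices. Fillman \cite{Fillman} extended the latter result to exponentially fast limits of periodic Jacobi matrices. Young \cite{Young} then proved the continuum theorem for the following class, whose spectral theory was studied by Pastur and Tkachenko \cite{PT}.

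\begin{definition}
For $\eta>0$, we write $H\in EC(\eta)$ if there are continuous real $p_n$-periodic functions $V_n$, with $p_{n+1}/p_n\in\{2,3,\dots\}$, such that
\[
\lim_{n\to\infty}e^{\eta p_{n+1}}\|V-V_n\|_\infty=0.
\]
We put $EC(\infty):=\bigcap_{\eta>0}EC(\eta)$.
\end{definition}

Young's result \cite[Theorem 1.2]{Young} states that if $\|V\|_\infty\le R$ and $H\in EC(\eta)$ for a suitable $\eta=\eta(R)$, then \eqref{eq:sbt} holds for each nonzero $\psi$ in
\[
\cD_s:=\{\psi\in H^2(\R):|x|^s\psi,\ |x|^s\psi''\in L^2(\R)\},\qquad s>2.
\]
We give a new proof, which works on the larger space $\cD:=H^1(\R)\cap\dom(X)$.

\begin{theorem}\label{thm:main}
Let $R>0$ and $\eta=14\sqrt R$. If $\|V\|_\infty\le R$ and $H\in EC(\eta)$, then there is a bounded injective operator $Q:H^1(\R)\to L^2(\R)$ such that $\frac1tX_H(t)\psi\to Q\psi$ as $t\to\infty$ for every $\psi\in\cD$. In particular, for these $H$, and so for every $H\in EC(\infty)$, \eqref{eq:sbt} holds for all nonzero $\psi\in\cD_s$, $s>2$.
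\end{theorem}

We now describe the method and its relation to earlier ones. The proofs in \cite{Fillman,Young} expand the momentum in Floquet eigenfunctions. They bound the slopes of the band functions from below and measure the set of quasimomenta where two eigenvalues nearly collide. The continuum proof also needs upper and lower bounds on the Floquet transform of $\psi$ and a propagation estimate for the fourth moment. Gomez Solis \cite{GomezSolis}, building on joint work with Han \cite{HanGS}, recently improved several of these steps and proved \eqref{eq:sbt} on $\cD_s$ under the weaker hypothesis $\|V-V_n\|_\infty=o(p_{n+1}^{-2}e^{-\eta p_n})$, $\eta>7\sqrt{2R}$. That proof also proceeds through band functions, near-collisions and bounds on the Floquet transform of $\psi$. We do not treat the weaker hypothesis here, and we have not optimized the constant $14$.

Our proof uses none of these ingredients, nor the theorem of Asch and Knauf. The idea is as follows. Let $H$ be $p$-periodic with discriminant $\Delta$, and let $D:=-i\frac{\dd}{\dd x}$. Then $\Delta(H)=2\cos(pD)$. If $Y$ is the average of $X_H(r)$ over $0\le r\le t$, then $i[H,Y]$ is the mean velocity $A(t)=\frac1t(X_H(t)-X)$, which commutes with $H$ up to $O(1/t)$. Commuting both sides of the identity with $Y$ should therefore give
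\[
\Delta'(H)A(t)=-2p\sin(pD)+O(1/t).
\]
Theorem~\ref{thm:periodic} proves this, with a constant exponential in $p$. Thus, away from the zeros of $\sin(pD)$, the symmetric operators $A(t)$ have a common approximate inverse for large $t$. It follows that they are close to one another, which leads to the existence of $Q$, and that they are bounded below, which leads to its injectivity.

The tools we combine are known. The identity $\Delta(H)=2\cos(pD)$ is the easy direction of the ``magic formula'' of Damanik, Killip and Simon \cite[Section 5]{DKS}. Lemma~\ref{lem:chain} is a commutator expansion of the kind used in scattering theory \cite{HSS}, and averaging an operator along the flow to improve its commutator is a device from Mourre theory; see, for example, \cite{FRT}. From \cite{Fillman,Young} we keep the use of the $n$th approximant on the $n$th of a sequence of exponential time scales, and the removal of quasimomenta near $0$ and $\pi/p$. Convergence on an exhausting sequence of subspaces was used for quasi-periodic operators by Ge and Kachkovskiy \cite{GeKachkovskiy}.

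Section 2 records the two facts about $\Delta$ that we need. The periodic estimate is proved in Section 3, and Theorem~\ref{thm:main} is deduced from it in Section 4. The appendix proves the standard formula \eqref{eq:integral} below.

We end the introduction by fixing conventions. Inner products are linear in the second argument, and $\|\varphi\|_{H^j}:=\|(1+D^2)^{j/2}\varphi\|$. As explained in Section 4, it suffices to treat potentials with
\begin{equation}\label{eq:normal}
2\le V\le6.
\end{equation}
This is assumed in all the statements that follow, and $C$ denotes an absolute constant that may change from line to line. Under \eqref{eq:normal}, the norms $\|\sqrt H\varphi\|$ and $\|H\varphi\|$ are equivalent to $\|\varphi\|_{H^1}$ and $\|\varphi\|_{H^2}$, with absolute constants. Hence
\begin{equation}\label{eq:calculus}
\|g(H)\varphi\|_{H^j}\le C\sup_{E\ge2}|g(E)|\,\|\varphi\|_{H^j},\qquad j=0,1,2.
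\end{equation}
For $t>0$, we define the mean velocity on $H^1(\R)$ by
\[
A_H(t)\varphi:=\frac2t\int_0^te^{irH}De^{-irH}\varphi\,\dd r.
\]
It is symmetric, and by \eqref{eq:calculus},
\begin{equation}\label{eq:Abound}
\|A_H(t)\varphi\|\le C\|\varphi\|_{H^1},\qquad \|A_H(t)\varphi\|_{H^1}\le C\|\varphi\|_{H^2}.
\end{equation}
The group $e^{-itH}$ preserves $\cD$, and
\begin{equation}\label{eq:integral}
X_H(t)\psi=X\psi+2\int_0^te^{irH}De^{-irH}\psi\,\dd r,\qquad \psi\in\cD,\ t\in\R;
\end{equation}
see \cite{RadinSimon,AschKnauf} or the appendix. Finally, for a bounded operator $B:H^1(\R)\to L^2(\R)$, we use the form norm
\[
\|B\|_*:=\sup\{|\langle\chi,B\varphi\rangle|:\|\chi\|_{H^1}\le1,\ \|\varphi\|_{H^1}\le1\}.
\]

\section{Periodic operators and the Hill discriminant}

In this section and the next, $V$ has period $p\ge1$. Let $M(z)$ be the monodromy matrix, which sends $(u(0),u'(0))$ to $(u(p),u'(p))$ for each solution of $-u''+Vu=zu$. It has determinant $1$, and the discriminant $\Delta(z):=\tr M(z)$ is entire and real on $\R$. Our first lemma is a version of a standard bound; compare \cite[Lemma 2.1]{FillmanLukic}.

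\begin{lemma}\label{lem:disc}
For $E\ge1$ and $j\ge0$, we have $|\Delta^{(j)}(E)|\le2\,j!\,e^{4p}E^{-j/2}$.
\end{lemma}

\begin{proof}
Let $|z-E|\le\sqrt E$ and $-u''+Vu=zu$. The function $N:=E|u|^2+|u'|^2$ satisfies
\[
N'=2\Re\big((V+E-z)u\overline{u'}\big)\le\frac{6+\sqrt E}{\sqrt E}\,N\le7N,
\]
so $N(p)\le e^{7p}N(0)$. Both eigenvalues of $M(z)$ therefore have modulus at most $e^{7p/2}$, and $|\Delta(z)|\le2e^{4p}$. Now apply Cauchy's estimates on the disc $|z-E|\le\sqrt E$.
\end{proof}

In particular, $\Delta(H)$ and $\Delta'(H)$ are bounded and self-adjoint. Let $T:=e^{ipD}$ be the translation $(T\varphi)(x)=\varphi(x+p)$. It commutes with $H$ and with $D$.

\begin{lemma}[{\cite[Section 5]{DKS}}]\label{lem:magic}
We have $\Delta(H)=T+T^{-1}$.
\end{lemma}

\begin{proof}
The unitary map $\varphi\mapsto\sum_{\ell\in\Z}e^{-i\ell\theta}\varphi(\cdot+\ell p)$ represents $H$ as the direct integral over $\theta\in[0,2\pi)$ of the operators $H_\theta=-\frac{\dd^2}{\dd x^2}+V$ on $L^2(0,p)$ with boundary condition $(u(p),u'(p))=e^{i\theta}(u(0),u'(0))$. Each $H_\theta$ is self-adjoint with compact resolvent \cite[Section XIII.16]{ReedSimon4}, and $T$ acts on the fiber at $\theta$ as the scalar $e^{i\theta}$. If $E$ is an eigenvalue of $H_\theta$, then $e^{i\theta}$ is an eigenvalue of $M(E)$, and so $\Delta(E)=e^{i\theta}+e^{-i\theta}$. Thus $\Delta(H_\theta)=e^{i\theta}+e^{-i\theta}$ for every $\theta$.
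\end{proof}

We make no further use of the direct integral.

\section{An estimate on the mean velocity for periodic $H$}

In this section we abbreviate $A(t)=A_H(t)$ and set
\[
S:=\sin(pD)=\frac{T-T^{-1}}{2i},\qquad F:=-\frac1{2p}\Delta'(H).
\]
Both operators are bounded and self-adjoint, and $S$ commutes with $A(t)$ on $H^1(\R)$ because $T$ does. By Lemma~\ref{lem:disc} and \eqref{eq:calculus},
\begin{equation}\label{eq:Fbound}
\|F\varphi\|_{H^1}\le Ce^{4p}\|\varphi\|_{H^1}.
\end{equation}

\begin{theorem}\label{thm:periodic}
For $t>0$ and $\varphi\in H^1(\R)$,
\[
\|(S-FA(t))\varphi\|\le Ce^{4p}t^{-1}\|\varphi\|_{H^1}.
\]
\end{theorem}

\begin{remark}
This is a finite-time operator form of the classical relation $\Delta'(E(k))E'(k)=-2p\sin(pk)$ for a band function $E(k)$, which \cite{Young} uses to bound the group velocity from below.
\end{remark}

The argument that a left inverse equals a right inverse now compares different times.

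\begin{corollary}\label{cor:cauchy}
For $0<\tau\le t$, we have $\|(A(t)-A(\tau))S\|_*\le Ce^{4p}\tau^{-1}$.
\end{corollary}

\begin{proof}
For $\chi,\varphi\in H^1(\R)$,
\[
\langle\chi,(A(t)-A(\tau))S\varphi\rangle
=\langle A(t)\chi,(S-FA(\tau))\varphi\rangle-\langle(S-FA(t))\chi,A(\tau)\varphi\rangle,
\]
since the two terms containing $F$ cancel and $S$ commutes with $A(\tau)$. Apply Theorem~\ref{thm:periodic} and \eqref{eq:Abound} to each term on the right.
\end{proof}

The proof of Theorem~\ref{thm:periodic} needs one lemma. Fix $t>0$ and let
\[
Y\psi:=\frac1t\int_0^tX_H(r)\psi\,\dd r,\qquad\psi\in\cD.
\]
The operator $Y$ is symmetric. Fix also $\chi,\varphi\in\cD$, and for a bounded operator $B$ on $L^2(\R)$, put
\[
c(B):=i\langle\chi,BY\varphi\rangle-i\langle Y\chi,B\varphi\rangle.
\]
This is linear in $B$ and continuous under strong convergence. If $B$ preserves $\cD$, it equals $\langle\chi,i[B,Y]\varphi\rangle$.

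\begin{lemma}\label{lem:chain}
For $f\in C_c^\infty(\R)$,
\[
\big|c(f(H))-\langle\chi,f'(H)A(t)\varphi\rangle\big|\le Ct^{-1}\|f''\|_{H^1}\|\chi\|\|\varphi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $\tau\in\R$. Since $X_H(r)e^{i\tau H}=e^{i\tau H}X_H(r-\tau)$ on $\cD$,
\[
[e^{i\tau H},Y]\varphi=\frac{e^{i\tau H}}t\int_0^t\big(X_H(r)-X_H(r-\tau)\big)\varphi\,\dd r
=\frac{e^{i\tau H}}t\int_{-\tau}^0\big(X_H(t+r)-X_H(r)\big)\varphi\,\dd r.
\]
By \eqref{eq:integral} and \eqref{eq:calculus}, the last integrand equals $tA(t)\varphi$ at $r=0$, and its derivative in $r$ has norm at most $C\|\varphi\|_{H^1}$. Therefore
\begin{equation}\label{eq:exp}
\big|c(e^{i\tau H})-\langle\chi,i\tau e^{i\tau H}A(t)\varphi\rangle\big|\le C\tau^2t^{-1}\|\chi\|\|\varphi\|_{H^1}.
\end{equation}
By Fourier inversion, $f(E)=\int g(\tau)e^{i\tau E}\dd\tau$ for a Schwartz function $g$, so that
\[
f(H)=\int_\R g(\tau)e^{i\tau H}\dd\tau,\qquad f'(H)=\int_\R g(\tau)\,i\tau e^{i\tau H}\dd\tau.
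\]
Integrating \eqref{eq:exp} against $|g(\tau)|$ proves the lemma, because $\int\tau^2|g(\tau)|\dd\tau\le C\|f''\|_{H^1}$ by the Cauchy--Schwarz inequality and Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Fix a smooth function $\zeta$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $L>2$, let
\[
f_L(E):=\big(\zeta(E)-\zeta(E/L)\big)\Delta(E).
\]
Then $f_L$ is supported in $[1,2L]$ and equals $\Delta$ on $[2,L]$. For $E\ge1$ and $0\le j\le3$, the $j$th derivative of the cutoff is bounded by $CE^{-j}$, uniformly in $L$, so Lemma~\ref{lem:disc} gives $|f_L^{(j)}(E)|\le Ce^{4p}E^{-j/2}$. It follows that $\|f_L''\|_{H^1}\le Ce^{4p}$, and that $f_L(H)\to\Delta(H)$ and $f_L'(H)\to\Delta'(H)=-2pF$ strongly as $L\to\infty$. Lemma~\ref{lem:chain} thus yields
\begin{equation}\label{eq:chainDelta}
\big|c(\Delta(H))+2p\langle\chi,FA(t)\varphi\rangle\big|\le Ce^{4p}t^{-1}\|\chi\|\|\varphi\|_{H^1}.
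\end{equation}

The translations $T^{\pm1}$ preserve $\cD$, commute with $H$, and satisfy $[T^{\pm1},X]=\pm pT^{\pm1}$. Hence $[T^{\pm1},Y]=\pm pT^{\pm1}$ on $\cD$, and by Lemma~\ref{lem:magic},
\[
c(\Delta(H))=ip\langle\chi,(T-T^{-1})\varphi\rangle=-2p\langle\chi,S\varphi\rangle.
\]
Insert this in \eqref{eq:chainDelta} and divide by $2p$. The theorem follows since $\cD$ is dense in $L^2(\R)$ and in $H^1(\R)$.
\end{proof}

\section{Proof of strong ballistic transport}

We need two elementary lemmas. The first compares the mean velocities of nearby operators. A comparison that is likewise linear in the potentials, in a different norm, is used in \cite{GomezSolis}.

\begin{lemma}\label{lem:compare}
If $H$ and $\tilde H$ have potentials $V$ and $\tilde V$ satisfying \eqref{eq:normal}, then for $t>0$,
\[
\|A_H(t)-A_{\tilde H}(t)\|_*\le Ct\|V-\tilde V\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $0\le r\le t$. By Duhamel's formula, $W:=e^{-irH}-e^{-ir\tilde H}$ has norm at most $t\|V-\tilde V\|_\infty$ on $L^2(\R)$. For $\chi,\varphi\in H^1(\R)$,
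\[
\langle e^{-irH}\chi,De^{-irH}\varphi\rangle-\langle e^{-ir\tilde H}\chi,De^{-ir\tilde H}\varphi\rangle
=\langle W\chi,De^{-irH}\varphi\rangle+\langle De^{-ir\tilde H}\chi,W\varphi\rangle.
\]
Bound the right side using \eqref{eq:calculus}, and average over $r$.
\end{proof}

The second lemma lets us divide by $\sin(pD)$ at all large scales at once. Given periods $p_n\ge1$ with $p_{n+1}/p_n\in\{2,3,\dots\}$, let
\[
\Omega_n:=\{\xi\in\R:|\sin(p_m\xi)|\ge e^{-p_m}\text{ for all }m\ge n\},\qquad P_n:=\mathbf 1_{\Omega_n}(D).
\]

\begin{lemma}\label{lem:proj}
For $\psi\in H^1(\R)$, we have $\|\psi-P_n\psi\|_{H^1}\to0$. Moreover, $P_n$ commutes with every bounded operator that commutes with $e^{ip_nD}$.
\end{lemma}

\begin{proof}
The set where $|\sin(p_m\xi)|<e^{-p_m}$ meets each unit interval in measure at most $Ce^{-p_m}$, which is summable in $m$. By the Borel--Cantelli lemma, the $\Omega_n$ increase to a set of full measure, and the first claim follows by dominated convergence. Since $p_m/p_n$ is an integer for $m\ge n$, the set $\Omega_n$ is $\frac{2\pi}{p_n}$-periodic. So $P_n$ is a Borel function of the unitary operator $e^{ip_nD}$, which gives the second claim.
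\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first normalize. The unitary dilation $\psi\mapsto R^{-1/4}\psi(\cdot/\sqrt R)$ preserves $H^1(\R)$ and $\cD$. It carries $X_H(t)$ to $R^{-1/2}X_{\tilde H}(Rt)$, where $\tilde H$ has potential $R^{-1}V(\cdot/\sqrt R)$, and it multiplies periods by $\sqrt R$. We may therefore take $R=1$ and $\eta=14$. Next we add $4$ to $V$ and to each $V_n$, which does not change $X_H(t)$, and we discard finitely many $n$. Then $V$ and all $V_n$ satisfy \eqref{eq:normal}, and
\[
p_n\ge1,\qquad\|V-V_n\|_\infty\le e^{-14p_{n+1}}.
\]
Write $A(t)=A_H(t)$. By \eqref{eq:integral}, $\frac1tX_H(t)\psi=A(t)\psi+\frac1tX\psi$ for $\psi\in\cD$. So it suffices to show that $A(t)$ converges strongly on $H^1(\R)$ to an injective operator.

Let $A_n(t)$, $S_n$ and $F_n$ be the operators of Section 3 for the potential $V_n$ and the period $p_n$, and set $t_n:=e^{11p_n}$. Lemma~\ref{lem:compare} gives
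\begin{equation}\label{eq:close}
\|A(t)-A_m(t)\|_*\le Ce^{-3p_{m+1}}\le Ce^{-6p_m},\qquad 0<t\le t_{m+1}.
\end{equation}
For $m\ge n$ we have $P_n=S_mG_{m,n}$, where $G_{m,n}$ is the Fourier multiplier whose symbol is $1/\sin(p_m\xi)$ on $\Omega_n$ and $0$ elsewhere. Its norm on $H^1(\R)$ is at most $e^{p_m}$. Thus, by Corollary~\ref{cor:cauchy},
\[
\|(A_m(t)-A_m(t_m))P_n\|_*\le Ce^{5p_m}t_m^{-1}=Ce^{-6p_m},\qquad t_m\le t\le t_{m+1}.
\]
By \eqref{eq:close}, the same bound holds with $A$ in place of $A_m$. Summing over the intervals $[t_m,t_{m+1}]$ with $m\ge n$, and using $p_{m+1}\ge p_m+1$, we obtain
\begin{equation}\label{eq:key}
\|(A(t)-A(t_n))P_n\|_*\le Ce^{-6p_n}\qquad\text{for all }t\ge t_n.
\end{equation}

We now prove convergence. Let $\psi\in H^2(\R)$ and $t,t'\ge t_n$, and put $B:=A(t)-A(t')$. By \eqref{eq:key} and \eqref{eq:Abound},
\begin{align*}
\|BP_n\psi\|^2&\le\|BP_n\|_*\|BP_n\psi\|_{H^1}\|\psi\|_{H^1}\le Ce^{-6p_n}\|\psi\|_{H^2}^2,\\
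\|B(\psi-P_n\psi)\|&\le C\|\psi-P_n\psi\|_{H^1}.
\end{align*}
Both bounds tend to $0$ as $n\to\infty$, the second by Lemma~\ref{lem:proj}. So $Q\psi:=\lim_{t\to\infty}A(t)\psi$ exists. By \eqref{eq:Abound} and density, the limit exists for every $\psi\in H^1(\R)$ and defines a bounded operator $Q:H^1(\R)\to L^2(\R)$. It is symmetric because each $A(t)$ is. Letting $t\to\infty$ in \eqref{eq:key} and using \eqref{eq:close}, we also find
\begin{equation}\label{eq:Qclose}
\|(A_n(t_n)-Q)P_n\|_*\le Ce^{-6p_n}.
\end{equation}

It remains to prove injectivity. Suppose $Q\psi=0$ and $\|\psi\|_{H^1}\le1$. Put $\varphi_n:=G_{n,n}\psi$, so that
\[
S_n\varphi_n=P_n\psi,\qquad P_n\varphi_n=\varphi_n,\qquad\|\varphi_n\|_{H^1}\le e^{p_n}.
\]
Since $F_n$ commutes with $e^{ip_nD}$, Lemma~\ref{lem:proj} gives $F_n\varphi_n=P_nF_n\varphi_n$. Using this, the symmetry of the operators, and $Q\psi=0$, we have
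\[
\|P_n\psi\|^2=\langle S_n\psi,\varphi_n\rangle
=\big\langle(S_n-F_nA_n(t_n))\psi,\varphi_n\big\rangle+\big\langle\psi,(A_n(t_n)-Q)P_nF_n\varphi_n\big\rangle.
\]
By Theorem~\ref{thm:periodic}, the first term has modulus at most $Ce^{4p_n}t_n^{-1}e^{p_n}=Ce^{-6p_n}$. By \eqref{eq:Qclose} and \eqref{eq:Fbound}, the second has modulus at most $Ce^{-6p_n}e^{4p_n}e^{p_n}=Ce^{-p_n}$. Hence $\psi=\lim_{n\to\infty}P_n\psi=0$.
\end{proof}

\section{Appendix}

The invariance of $\cD$ is due to Radin and Simon \cite{RadinSimon}. For completeness, we derive it together with \eqref{eq:integral} by the usual regularization of $X$.

\begin{proof}[Proof of \eqref{eq:integral}]
Multiplication by $g_\epsilon(x):=\epsilon^{-1}\sin(\epsilon x)$ is bounded on $L^2(\R)$ and on $H^2(\R)$, and $i[H,g_\epsilon]=2g_\epsilon'D-ig_\epsilon''$. For $\psi\in H^2(\R)$, differentiation in $t$ therefore shows that
\[
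e^{itH}g_\epsilon e^{-itH}\psi=g_\epsilon\psi+\int_0^te^{irH}(2g_\epsilon'D-ig_\epsilon'')e^{-irH}\psi\,\dd r.
\]
By \eqref{eq:calculus}, $e^{-itH}$ preserves $H^1(\R)$ and the identity extends to $\psi\in H^1(\R)$. Now let $\psi\in\cD$ and $\epsilon\searrow0$. We have $g_\epsilon\to x$ and $g_\epsilon'\to1$ pointwise, with $|g_\epsilon|\le|x|$, $|g_\epsilon'|\le1$ and $|g_\epsilon''|\le\epsilon$. By dominated convergence, the right side tends to the right side of \eqref{eq:integral}. In particular, $\|g_\epsilon e^{-itH}\psi\|$ stays bounded, so $e^{-itH}\psi\in\dom(X)$ by Fatou's lemma. The left side then tends to $X_H(t)\psi$, again by dominated convergence.
\end{proof}

\end{document}
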